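\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title[Irregular \'etale covers of surfaces with $K^2\le 3\chi$]
{On irregular \'etale covers of surfaces with $K^2\le 3\chi$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes Lopes and Pardini showed that, for a regular minimal surface of general type with $K^2\le3\chi$, the following are equivalent:
\begin{itemize}
\item some \'etale cover is irregular;
\item there is a hyperelliptic fibration of genus $3$ with at least $4$ double fibres.
\end{itemize}
We give a short proof that quotes only textbook results. The same argument recovers their theorem that these conditions never hold when $p_g=0$ and $K^2=3$.
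\end{abstract}
\maketitle

\section{Introduction}

A regular surface of general type may have an irregular \'etale cover, but when $K^2/\chi$ is small this happens in only one way. For $K^2<3\chi$ this comes from the work of Horikawa, Reid and Xiao, among others (\cite{horikawa}, \cite{reidpi}, \cite{xiao}). The line $K^2=3\chi$ was reached by Mendes Lopes and Pardini in \cite[Theorem 1.1]{MP}:

\begin{thm}\label{main}
For a minimal complex surface of general type $S$ with $q(S)=0$ and $K_S^2\le3\chi(S)$, the following are equivalent:
\begin{enumerate}
\item $S$ has an irregular \'etale cover;
\item there is a fibration $f\colon S\to\pp^1$ with at least $4$ double fibres whose general fibre is a hyperelliptic curve of genus $3$.
\end{enumerate}
\end{thm}

The proof in \cite{MP} is the only one we know (the later account in \cite[Proposition 5.3.6]{survey} assumes $K^2<3\chi$). It depends on four substantial results:
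\begin{itemize}
\item[(I)] the Severi inequality (\cite{pardini});
\item[(II)] the slope inequality (\cite{xiao}, \cite{CH});
\item[(III)] Konno's analysis of equality in (II), used to exclude genus $4$ (\cite[Proposition 2.6]{konno});
\item[(IV)] Konno's description of the relative canonical map of a nonhyperelliptic genus $3$ fibration of slope $3$, and of the singularities of its image (\cite[Remark 2.4, Lemma 3.1, Theorem 3.2]{konno}).
\end{itemize}

Our proof quotes none of them. The main simplification is that (III), (IV) and the study of fixed points on the canonical model are replaced by counting bicanonical sections. The count rests on the remark that a product of two sections vanishing on half of a double fibre vanishes on the whole fibre. In the nonhyperelliptic genus $3$ case, each double fibre therefore adds $3$ to the bound $K^2\ge3\chi-10$, and four of them give $K^2\ge 3\chi+2$. What we need of (I) and (II) follows from one application of Clifford's theorem, with no use of stability. A reader willing to quote (I) and (II) may skip Lemma~\ref{clifford} and the proof of Lemma~\ref{albanese}.

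The remark on double fibres also gives \cite[Theorem 1.2]{MP}, without the holomorphic fixed point formula or bounds on the fixed points of involutions:

\begin{thm}\label{K3}
Every \'etale cover of a minimal surface of general type with $p_g=0$ and $K^2=3$ is regular.
\end{thm}

The third result of \cite{MP}, on the order of finite fundamental groups, is a separate matter and is not discussed here.

Several ingredients are borrowed, although we prove them all. Lemma~\ref{clifford} is a form of the relative Noether inequality of Yuan and Zhang \cite{YZ}. We shorten its proof by using the summation from Xiao's proof of (II), which avoids all case distinctions. Lemma~\ref{albanese} is Pardini's covering trick \cite{pardini}, applied as in \cite{YZ}. Lemma~\ref{descent}, the hyperelliptic case of Lemma~\ref{four} and the easy implication of Theorem~\ref{main} follow \cite{MP}. The multiplication map $\mu$ below is a standard tool for fibrations of low genus (\cite{reidpencils}, \cite{konno}, \cite{CP}), whose local structure for $g\le3$ was studied in \cite{ML}. The estimate in Lemma~\ref{four} is a weak form of the genus $4$ slope bound of Chen and Konno (\cite{chen}, \cite{konno}); for the discriminant of the relative quadric, compare \cite{enokizono}.

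\medskip
{\bf Notation and conventions.} Surfaces are smooth, complex and projective. Covers are finite and connected, and fibrations have connected fibres. We write $\chi(X)=\chi(\OO_X)$. If $X$ is minimal of general type, then $h^0(2K_X)=K_X^2+\chi(X)$, and an \'etale cover of degree $d$ is minimal of general type with invariants $dK_X^2$ and $d\chi(X)$. Clifford's theorem is used in the form $\deg N\ge 2h^0(N)-2$, valid for every line bundle $N$ with $0\le\deg N\le2g(C)-2$ on a smooth curve $C$. For the standard facts on surfaces see \cite{BHPV}. The fibre of a vector bundle $E$ at $x$ is denoted by $E|_x$.

\section{The proof of Theorem~\ref{main}}

Throughout this section $S$ is as in Theorem~\ref{main}. The first two lemmas provide a pencil of small genus on any irregular \'etale cover of $S$.

\begin{lem}\label{clifford}
Let $X$ be a minimal surface of general type and let $C\subset X$ be a smooth connected curve with $C^2\ge0$ and $K_XC=2h$, where $h$ is a positive integer. Then
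\[
K_X^2\ge\frac{4h}{h+1}\,\bigl(p_g(X)-h-1\bigr).
\]
\end{lem}

\begin{proof}
Write $K=K_X$. For $n\ge0$ let $r(n)$ be the rank of the restriction of $H^0(K-nC)$ to $C$, so that $p_g(X)=\sum_n r(n)$. For $i\ge0$ let $n_i$ be the largest $n$ with $r(n)>i$, and let $M_i$ and $Z_i$ be the moving and the fixed part of $|K-n_iC|$. Then $M_i$ is nef (possibly zero) and $Z_i$ does not contain $C$. Since $C$ is nef, $M_iC\le KC\le2g(C)-2$, so Clifford's theorem gives
\[
2i\le M_iC\le 2h.
\]
If no $n$ has $r(n)>i$, we put $n_i=0$, $M_i=K$, $Z_i=0$. By the last inequality this is the case for $i=h+1$. Hence $M_iC\ge2i$ for $i\le h$, $M_{h+1}C=2h$, and
\[
p_g(X)=\sum_{i=0}^h\#\{n : r(n)>i\}\le\sum_{i=0}^h(n_i+1).
\]

For $i<j$ we have $n_i\ge n_j$ and $Z_j\le Z_i+(n_i-n_j)C$, hence $Z_j\le Z_i$. Intersecting $M_j-M_i\sim(n_i-n_j)C+Z_i-Z_j$ with the nef divisor $M_i+M_j$ gives
\[
M_j^2-M_i^2\ge(n_i-n_j)(M_iC+M_jC).
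\]
We sum this along the sequence of indices $0,1,\dots,h+1$, and also along the sequence $0,h,h+1$. As $M_0^2\ge0$, we obtain
\begin{align*}
K^2&\ge\sum_{i=0}^{h-1}(4i+2)(n_i-n_{i+1})+4hn_h=4\sum_{i=0}^hn_i-2(n_0+n_h),\\
K^2&\ge2h(n_0-n_h)+4hn_h=2h(n_0+n_h).
\end{align*}
Therefore $(1+\frac1h)K^2\ge4\sum_{i=0}^h n_i\ge4(p_g(X)-h-1)$.
\end{proof}

\begin{lem}\label{albanese}
Let $Y$ be a minimal surface of general type with $q=q(Y)>0$ and $K_Y^2\le3\chi(Y)$. Then the Albanese map of $Y$ is a fibration over a curve of genus $q$, with fibres of genus $g\le4$.
\end{lem}

\begin{proof}
Let $a\colon Y\to A$ be the Albanese map. Base change by multiplication by $n$ on $A$ gives an \'etale cover $\pi_n\colon Y_n\to Y$ of degree $n^{2q}$ and a map $a_n\colon Y_n\to A$ with $na_n=a\circ \pi_n$. The surface $Y_n$ is connected, because $\pi_1(Y)\to\pi_1(A)$ is onto. It is irregular, so $p_g(Y_n)\ge\chi(Y_n)$. Thus any curve $C\subset Y_n$ as in Lemma~\ref{clifford} gives
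\begin{equation}\label{limit}
K_Y^2\ge\frac{4h}{h+1}\Bigl(\chi(Y)-\frac{h+1}{n^{2q}}\Bigr).
\end{equation}

Suppose that $a(Y)$ is a surface, so that $q\ge2$. Fix $H$ very ample on $A$ and take a general $C\in|2a_n^*H|$, which is smooth and connected by Bertini's theorem. Since $\pi_n^*a^*H$ is numerically equivalent to $n^2a_n^*H$, we have $h=n^{2q-2}K_Y\cdot a^*H>0$. Letting $n\to\infty$ in \eqref{limit} gives $K_Y^2\ge4\chi(Y)$, a contradiction.

So $a(Y)$ is a curve. It is then smooth of genus $q$, and $a$ has connected fibres. The preimage in $Y_n$ of a general fibre of $a$ is a disjoint union of copies of that fibre, and we take one of them as $C$. Now $h=g-1$, and in the limit $K_Y^2\ge\frac{4(g-1)}g\chi(Y)$. Hence $g\le4$.
\end{proof}

Assume now that $S$ has an irregular \'etale cover. Its Galois closure is again irregular, so we can choose an irregular Galois \'etale cover $\pi\colon Y\to S$ of least degree. Let $G$ be its group and $a\colon Y\to B$ the Albanese fibration. By Lemma~\ref{albanese}, $B$ has genus $b=q(Y)\ge1$ and the general fibre $F$ has genus $g$ with $2\le g\le4$.

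\begin{lem}\label{descent}
The map $a$ descends to a fibration $f\colon S\to\pp^1$ with general fibre $F$. Either $g=3$ and $f$ has at least $4$ double fibres, or $g=4$ and $f$ has a triple fibre.
\end{lem}

\begin{proof}
The group $G$ acts on $B$. If $N$ is the kernel of this action, then $Y/N$ maps onto $B$ and is irregular, so $N$ is trivial by the choice of $Y$. Hence the general fibres of $a$ map isomorphically onto the fibres of the induced map $f\colon S\to B/G$. Since $q(S)=0$, we have $B/G=\pp^1$.

Let $x$ be a branch point of $B\to\pp^1$, with ramification index $m>1$; there is one because $b\ge1$. The divisor $\pi^*f^*x$ is divisible by $m$ and $\pi$ is \'etale, so $f^*x=mD$ for some divisor $D$. By adjunction $g-1=m(p_a(D)-1)$. As $1\le g-1\le3$, this forces $m=g-1\in\{2,3\}$, and for the same reason the fibre has multiplicity exactly $m$. If $g=3$ and there are $k$ branch points, the Hurwitz formula reads $0\le2b-2=|G|(k/2-2)$, so $k\ge4$.
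\end{proof}

It remains to count bicanonical sections. Let $\varphi\colon X\to T$ be either of the fibrations $a$ and $f$, and consider the multiplication map
\[
\mu\colon\Sym^2E\to E_2,\qquad E:=\varphi_*\omega_X,\quad E_2:=\varphi_*\omega_X^{2}.
\]
The bundles $E$ and $E_2$ have ranks $g$ and $3g-3$. Since $R^1\varphi_*\omega_X=\omega_T$ and $q(X)=g(T)$, the Leray sequence gives $H^1(E)=0$. So by Riemann--Roch
\begin{equation}\label{degree}
\deg E=p_g(X)+g\,(q(X)-1),\qquad \deg\Sym^2E=(g+1)\deg E.
\end{equation}
On the other hand, every subsheaf $V\subset E_2$ satisfies
\begin{equation}\label{count}
\chi(V)\le h^0(V)\le h^0(2K_X)=K_X^2+\chi(X)\le4\chi(X).
\end{equation}

\begin{lem}\label{four}
The case $g=4$ does not occur.
\end{lem}

\begin{proof}
Suppose $g=4$. If $F$ is hyperelliptic, the Weierstrass points of the smooth fibres of $f$ sweep out a curve $R\subset S$ with $RF=10$. This is impossible, since $f$ has a triple fibre.

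So the canonical model of $F$ lies on a unique quadric, of rank $r=3$ or $4$. We take $\varphi=a$. Then $L:=\ker\mu$ is a line bundle, and $L\subset\Sym^2E'$ for a subbundle $E'\subset E$ of rank $r$. The discriminant is a nonzero map $L^{r}\to(\det E')^2$, so $r\deg L\le2\deg E'$. From $H^1(E/E')=0$ and $b\ge1$ we get $\deg E'\le\deg E$, and $\deg E\ge0$ by \eqref{degree}. Hence $\deg L\le\frac23\deg E$. The image $V$ of $\mu$ has rank $9$ and degree $5\deg E-\deg L$, so
\[
\chi(V)\ge\tfrac{13}3\deg E-9(b-1)=\tfrac{13}3p_g(Y)+\tfrac{25}3(b-1)\ge\tfrac{13}3\chi(Y).
\]
This contradicts \eqref{count}.
\end{proof}

From now on $g=3$ and $\varphi=f$.

\begin{lem}\label{double}
If $f^*x=2D$ is a double fibre, there is a $2$-dimensional subspace $W\subset E|_x$ such that $\mu|_x$ vanishes on $\Sym^2W$. In particular $\mu|_x$ has rank at most $3$.
\end{lem}

\begin{proof}
We have $D^2=0$, $K_SD=2$ and $h^2(K_S+D)=0$, so Riemann--Roch gives $h^0(K_S+D)\ge\chi(S)+1=p_g(S)+2$. In the chain
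\[
H^0(K_S)\subset H^0(K_S+D)\subset H^0(K_S+2D)=H^0\bigl(E\otimes\OO_{\pp^1}(x)\bigr)
\]
the first space is the kernel of evaluation at $x$. Trivializing $\OO_{\pp^1}(x)$ near $x$, we get two local sections $u,v$ of $E$ which are independent at $x$ and which, as sections of $\omega_S$, vanish on $D$. The products $u^2,uv,v^2$ vanish on $2D=f^*x$, so they are zero in $E_2|_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). By Lemmas~\ref{descent} and~\ref{four}, $f$ has genus $3$ and at least $4$ double fibres. Suppose that $F$ is not hyperelliptic. A smooth plane quartic lies on no conic, so $\mu$ is an injective map of sheaves between bundles of rank $6$. By Lemma~\ref{double}, each double fibre contributes at least $3$ to the length of its cokernel. Using \eqref{degree} we find
\[
\chi(E_2)\ge\chi(\Sym^2E)+12=4(p_g(S)-3)+6+12=4\chi(S)+2,
\]
which contradicts \eqref{count}. This proves (2).

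Assume (2). Let $B\to\pp^1$ be the double cover branched at the images of four double fibres. The normalization of $S\times_{\pp^1}B$ is an \'etale double cover of $S$, connected because the fibres of $f$ are. It maps onto the elliptic curve $B$, so it is irregular.
\end{proof}

{\em Remark.} Lemma~\ref{albanese} needs only $K^2<\frac{16}5\chi$, Lemma~\ref{four} only $K^2<\frac{10}3\chi$, and the last step only $K_S^2<3\chi(S)+2$. So Theorem~\ref{main} also holds when $K_S^2=3\chi(S)+1$ and $\chi(S)\ge6$.

\section{The proof of Theorem~\ref{K3}}

Here $S$ is minimal of general type with $p_g(S)=0$ and $K_S^2=3$, so that $q(S)=0$ and $\chi(S)=1$.

\begin{proof}[Proof of Theorem~\ref{K3}]
Suppose that $S$ has an irregular \'etale cover, and let $f$, $E$, $\mu$ be as in the previous section. The canonical image of the general fibre is a smooth conic. So $L:=\ker\mu$ is a line subbundle of $\Sym^2E$, and the discriminant $L^3\to(\det E)^2$ is nonzero. Let $\delta_x$ be its order of vanishing at $x$. By \eqref{degree}, $\deg E=-3$ and $\chi(\Sym^2E)=-6$, and therefore $\deg L=-2-\frac13\sum_x\delta_x$.

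Let $V\subset E_2$ be the rank $5$ subbundle obtained by saturating the image of $\mu$, and let $\ell_x$ be the length of $V/\operatorname{Im}\mu$ at $x$. Then
\[
\chi(V)=\chi(\Sym^2E)-\chi(L)+\sum_x\ell_x=-5+\sum_x\Bigl(\ell_x+\frac{\delta_x}3\Bigr).
\]
Let $x$ be the image of a double fibre and let $W$ be as in Lemma~\ref{double}. Since $\mu|_x$ has rank at most $3$, we have $\ell_x\ge2$. If $L|_x\subset\Sym^2W$, the conic at $x$ is singular and $\delta_x\ge1$. Otherwise $\mu|_x$ has rank at most $2$ and $\ell_x\ge3$. In both cases $x$ contributes at least $\frac73$ to the sum. Hence $\chi(V)\ge-5+\frac{28}3>4$, contradicting \eqref{count}.
\end{proof}

\end{document}
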